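\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,hyperref}

\newcommand{\cmso}{\ensuremath{\mathsf{CMSO}_2}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\view}{\mathsf{view}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tree decompositions with bounded independence number:\\
the \cmso{} metatheorem from one recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milani\v{c} and Rz\k{a}\.zewski proved that, given a tree decomposition with bounded independence number, polynomial time suffices to find a heaviest induced subgraph that has bounded chromatic number and satisfies a fixed sentence of counting monadic second-order logic.
We give a short proof of this theorem that relies on no external result.
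It consists of one dynamic programming recurrence, used twice: with zero weights it eliminates a quantifier, and with the input weights it finds the subgraph.
The same recurrence yields the annotated versions of the theorem and the theorem of those authors on packing subgraphs at even distance.
\end{abstract}

\section{Introduction}

Many algorithms on tree decompositions do not need small bags: it is enough that the solution meets every bag in few vertices.
The \emph{tree-independence number}, introduced by Yolov~\cite{Yolov} and independently by Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}, exploits this by measuring each bag by its largest independent set.
It is bounded on classes of bounded treewidth, and also on dense classes such as chordal graphs.

Milani\v{c} and Rz\k{a}\.zewski~\cite{MR} showed that this parameter supports a metatheorem for counting monadic second-order logic (\cmso).
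Suppose that a weighted $n$-vertex graph comes with a tree decomposition of independence number at most $k$.
Their main theorem~\cite[Theorem~4.2]{MR} states that a heaviest $r$-colorable induced subgraph satisfying a \cmso{} sentence $\psi$ can be found in time $f(k,r,\psi)\cdot n^{\Oh(kr)}$.
This covers, among others, \textsc{Feedback Vertex Set}, \textsc{Odd Cycle Transversal}, and \textsc{Planarization}.

The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Our results and relation to previous work}

The proofs known to us have two separate layers.
The logical layer, which is quoted from the literature, says that a \cmso{} sentence can be checked with bounded memory along a tree decomposition of bounded width.
The algorithmic layer is a dynamic program that runs this check while choosing the subgraph.

In~\cite{MR}, and in the later version of Lima et al.~\cite{Lima}, the logical layer is the composition theorem for types of boundaried graphs.
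The algorithmic layer tracks types and boundary labelings through the four kinds of nodes of a nice tree decomposition.
Lokshtanov, Pilipczuk, and Rz\k{a}\.zewski~\cite{LPR} improve the dependence on $k$ for solutions of fixed treewidth; they use the composition theorem, Courcelle's theorem, and Bodlaender's algorithm.
Bodlaender, Fomin, and Korhonen~\cite{BFK} treat the more general induced matching treewidth; they quote the existence of automata for \cmso{} and run them on a specially built inner decomposition.
We do not reprove these two strengthenings.

Our observation is that \emph{the algorithmic layer already proves the logical one}.
We write the dynamic program as a single recurrence that optimizes over the subsets of an abstract set (Lemma~\ref{lem:dp}).
If the bags are small and all weights are zero, then each of its tables is a bounded string of bits.
The dynamic program is then itself a finite automaton, and it decides whether a suitable subset \emph{exists}.
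This is the only nontrivial step in translating formulas into automata (Lemma~\ref{lem:aut}).
One more use of the recurrence, with the input weights, proves the metatheorem (Theorem~\ref{thm:main}).

Thus types, the composition theorem, operations on boundaried graphs, and nice tree decompositions all disappear, and the four cases of the dynamic program become one.
The logical layer is proved in about the space otherwise needed to set up and state it.
Moreover, the extensions to free variables and annotations, sketched in~\cite{MR} by means of pendant gadgets, need only a change of the ground set (Theorem~\ref{thm:ann}).
Another choice of the ground set gives the second algorithmic result of~\cite{MR}, on packing at even distance (Theorem~\ref{thm:pack}).

Our contribution is this organization of the proof; the individual ideas are known.
From~\cite{MR} we keep the bound $kr$ on the intersection of a solution with a bag, the restriction of the decomposition to the solution, and the inclusion of $r$-colorability in the formula.
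Building tree automata by induction on a formula goes back to Thatcher and Wright~\cite{TW} and Doner~\cite{Doner}, and our recurrence with zero weights is a form of the projection and subset construction used there.
The corresponding results for bounded treewidth are due to Courcelle~\cite{Courcelle} and, with optimization, to Arnborg, Lagergren, and Seese~\cite{ALS} and Borie, Parker, and Tovey~\cite{BPT}.
Our automata read ordered bags, much like those of~\cite{BFK}.
The analogy between optimized variables and outermost quantifiers also appears, for example, in~\cite{LPSXZ}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:dp} proves the recurrence and illustrates it on the packing problem.
Section~\ref{sec:cmso} proves the metatheorem and its generalizations; from Section~\ref{sec:dp} it needs only Section~\ref{sec:rec}.

\section{Preliminaries}\label{sec:prelim}

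Graphs are finite and simple.
Their vertex sets are linearly ordered in an arbitrary way, and subgraphs inherit the order.
We write $w(Z)=\sum_{z\in Z}w(z)$ and $\max\emptyset=-\infty$.
Adding or comparing two weights counts as one step.

\paragraph{Decompositions.}
Let $T$ be a tree with root $\rho$.
For a node $t$, let $C(t)$ be the set of its children, taken in a fixed order, and let $T_t$ be the subtree rooted at $t$.
A \emph{decomposition} of a finite set $U$ over $T$ is a family of \emph{bags} $B_t\subseteq U$, $t\in V(T)$, such that for each $u\in U$ the nodes $t$ with $u\in B_t$ form a nonempty subtree.
The \emph{adhesion} $A_t$ is the intersection of $B_t$ with the bag of the parent of $t$, and $A_\rho=\emptyset$.
The sets $B_t\setminus A_t$ partition $U$, since $u\in B_t\setminus A_t$ exactly when $t$ is the topmost node whose bag contains $u$.

\paragraph{Tree decompositions of graphs.}
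A \emph{tree decomposition} $(T,\{X_t\})$ of a graph $G$ is a decomposition of $V(G)$ in which the two ends of each edge share a bag.
Empty bags are allowed.
Its \emph{independence number} is the largest size of an independent set of $G$ contained in a bag.

We always assume that each node has at most two children and that $T$ has $\Oh(|V(G)|)$ nodes.
To arrange this, repeatedly contract a node into its parent if the parent's bag contains its bag.
Afterwards every node other than $\rho$ is topmost for some vertex.
Then replace each node with $c>2$ children by a path of $c$ copies, each adopting one child.
This creates no new bag and at most doubles the number of nodes.
It takes time $\Oh(|V(G)|\cdot|V(T)|)$; as is implicit in~\cite{MR}, bounds stated in terms of $|V(G)|$ alone presume that the given tree has polynomial size.

\section{Dynamic programming over a decomposition}\label{sec:dp}

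\subsection{The recurrence}\label{sec:rec}

Let $\{B_t\}$ be a decomposition of $U$ over $T$, let $w\colon U\to\mathbb{Q}$, and let $Q$ be a finite set of \emph{states}.
Suppose that each node $t$ has a family $\cR_t$ of subsets of $B_t$ and a function $\delta_t\colon\cR_t\times Q^{C(t)}\to Q$.
A set $Z\subseteq U$ is \emph{admissible} if $Z\cap B_t\in\cR_t$ for all $t$.
Such a set determines, from the leaves up, the states
\[
q_t(Z)=\delta_t\bigl(Z\cap B_t,\,(q_s(Z))_{s\in C(t)}\bigr).
\]
For $P\subseteq A_t$ and $q\in Q$ define, again from the leaves up,
\begin{equation}\label{eq:rec}
M_t(P,q)=\max\Bigl(w(R\setminus A_t)+\sum_{s\in C(t)}M_s(R\cap A_s,\,q_s)\Bigr),
\end{equation}
where the maximum is over all $R\in\cR_t$ and $(q_s)\in Q^{C(t)}$ with $R\cap A_t=P$ and $\delta_t(R,(q_s))=q$.

\begin{lemma}\label{lem:dp}
For each $q\in Q$, the maximum weight of an admissible set $Z$ with $q_\rho(Z)=q$ equals $M_\rho(\emptyset,q)$.
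\end{lemma}

\begin{proof}
Let $U_t$ be the union of the bags of $T_t$.
We show by induction that $M_t(P,q)$ is the maximum of $w(Z\setminus A_t)$ over the sets $Z\subseteq U_t$ that are admissible in $T_t$ and satisfy $Z\cap A_t=P$ and $q_t(Z)=q$.
The case $t=\rho$ is the lemma.

By the subtree condition, $U_s\cap B_t=A_s$ for each child $s$ of $t$, and $U_s\cap U_{s'}\subseteq B_t$ for distinct children $s,s'$.
So $U_t$ is the disjoint union of $B_t$ and the sets $U_s\setminus A_s$.
Choosing $Z\subseteq U_t$ is therefore the same as choosing $R=Z\cap B_t$ and, for each child $s$, a set $Z_s=Z\cap U_s$, subject only to $Z_s\cap A_s=R\cap A_s$.
The set $Z$ is admissible in $T_t$ if and only if $R\in\cR_t$ and each $Z_s$ is admissible in $T_s$, and then
\[
q_t(Z)=\delta_t\bigl(R,(q_s(Z_s))\bigr),
\qquad
w(Z\setminus A_t)=w(R\setminus A_t)+\sum_{s\in C(t)}w(Z_s\setminus A_s).
\]
Once $R$ and the states $q_s=q_s(Z_s)$ are fixed, the sets $Z_s$ can be optimized separately.
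By induction the optimum for $Z_s$ is $M_s(R\cap A_s,q_s)$, which gives~\eqref{eq:rec}.
\end{proof}

\begin{remark}\label{rem:time}
Suppose that $Q$ is fixed, that the sets in each $\cR_t$ have size at most a constant $c$, and that membership in $\cR_t$ and the values of $\delta_t$ can be computed in constant time.
Then the tables can be computed in time $\Oh(|V(T)|\cdot|U|^c)$.
Indeed, only entries with $|P|\le c$ need to be stored, and each choice of $R$ and $(q_s)$ contributes to just one entry.
Following the maximizing choices down from the root and taking the union of their sets $R$ recovers an optimal $Z$.
\end{remark}

\subsection{A first consequence: packing at even distance}

We illustrate the lemma by proving~\cite[Theorem~3.10]{MR}, within the running time stated there.
The bags below are those obtained in~\cite{MR} by combining graph powers with a construction from~\cite{DMS}; we use them directly.

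\begin{theorem}[Milani\v{c} and Rz\k{a}\.zewski~\cite{MR}]\label{thm:pack}
Fix $k\ge1$.
Suppose we are given an even integer $d\geq 2$, an $n$-vertex graph $G$ with a tree decomposition $(T,\{X_t\})$ of independence number at most $k$, a family $\{H_j\}_{j\in J}$ of connected non-null subgraphs of $G$, and weights $w\colon J\to\mathbb{Q}$.
Call $I\subseteq J$ a \emph{packing} if the subgraphs $H_i$, $i\in I$, are at pairwise distance at least $d$ in $G$.
A packing of maximum weight can be found in time $\Oh\bigl(|J|\,n\,(n+|J|+|V(T)|)+|J|^k|V(T)|\bigr)$.
\end{theorem}

\begin{proof}
Let $N_j$ be the set of vertices at distance at most $d/2-1$ from $H_j$, and let $B_t=\{j\in J: N_j\cap X_t\ne\emptyset\}$.
As each $G[N_j]$ is connected and non-null, $\{B_t\}$ is a decomposition of $J$.

Two subgraphs $H_i,H_j$ are at distance less than $d$ exactly when $N_i$ and $N_j$ intersect or are joined by an edge, and in that case $i$ and $j$ share a bag.
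Hence $I$ is a packing if and only if every $I\cap B_t$ is one.
A packing inside $B_t$ has at most $k$ members, because picking a vertex of $N_j\cap X_t$ for each member $j$ gives distinct, pairwise nonadjacent vertices.
Now apply Lemma~\ref{lem:dp} with a single state, taking for $\cR_t$ the packings inside $B_t$.

One breadth-first search from each $H_j$ lets us compute the sets $N_j$, the pairs at distance less than $d$, and the bags $B_t$ within the first term of the bound.
Remark~\ref{rem:time} gives the second term.
\end{proof}

\section{Sparse induced subgraphs and \texorpdfstring{\cmso}{CMSO2}}\label{sec:cmso}

\subsection{\texorpdfstring{\cmso}{CMSO2}: formulas and automata}

\paragraph{Formulas.}
The \emph{elements} of a graph are its vertices and edges.
The logic \cmso{} quantifies over vertices, edges, and sets of either, and it can test equality, membership, incidence, and the size of a set modulo a constant.
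As is customary (see~\cite{CE}), we let all variables range over sets of elements, and build formulas with $\neg$, $\wedge$, and $\exists$ from the atoms
\[
Y\subseteq Z,\qquad \mathsf{vert}(Y),\qquad \mathsf{inc}(Y,Z),\qquad |Y|\equiv a \pmod b .
\]
Here $\mathsf{vert}(Y)$ says that $Y$ contains only vertices, and $\mathsf{inc}(Y,Z)$ says that some edge in $Y$ has an end in $Z$.
Nothing is lost, because single elements can be represented by singletons and all sorts are definable.
Indeed, a set is empty if it is contained in all sets; it is a singleton if it is nonempty and contained in all its nonempty subsets; and it is a set of edges if none of its nonempty subsets satisfies $\mathsf{vert}$.

\paragraph{Automata.}
Fix integers $\ell\ge1$ and $m\ge0$.
An \emph{input} consists of a graph $H$, a tree decomposition $(T,\{S_t\})$ of $H$ with bags of size at most $\ell$, and sets $Z_1,\dots,Z_m$ of elements of $H$.
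Let $B_t$ be the set of elements of $H[S_t]$.
Then $\{B_t\}$ is a decomposition of $V(H)\cup E(H)$, since the nodes containing an edge form the nonempty intersection of the subtrees of its ends.
Let $A_t$ denote its adhesions.

The \emph{view} at $t$ is the graph $H[S_t]$ together with the following list of marked subsets of $B_t$:
\[
A_t,\qquad (A_s)_{s\in C(t)},\qquad Z_1\cap B_t,\ \dots,\ Z_m\cap B_t .
\]
We identify views that differ by an order-preserving renaming of the vertices, so there are only finitely many views.
An \emph{automaton} $(Q,Q^+,\delta)$ has a finite set $Q$ of states, a subset $Q^+\subseteq Q$, and a function $\delta$ that gives the state of a node from its view and the states of its children.
It \emph{accepts} an input if the state of the root lies in $Q^+$.

\begin{lemma}\label{lem:aut}
Given $\ell$ and a \cmso{} formula $\varphi$ with free variables among $Z_1,\dots,Z_m$, one can construct an automaton that accepts exactly the inputs with $H\models\varphi(Z_1,\dots,Z_m)$.
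\end{lemma}

\begin{proof}
We use induction on $\varphi$.
Each of $\neg(Y\subseteq Z)$, $\neg\mathsf{vert}(Y)$, and $\mathsf{inc}(Y,Z)$ holds in $H$ if and only if it holds in some view.
So for the first three atoms the state is one bit, recording whether such a view occurs in $T_t$.
For $|Y|\equiv a\pmod b$, the state of $t$ is $|Y\cap(B_t\setminus A_t)|$ plus the states of the children, modulo $b$.
For a negation, complement $Q^+$.
For a conjunction, run both automata side by side.

Let $\varphi=\exists Z\,\varphi'(Z_1,\dots,Z_m,Z)$, and let $(Q,Q^+,\delta)$ be an automaton for $\varphi'$.
Given an input for $\varphi$ and $R\subseteq B_t$, let $\view_t(R)$ be the view at $t$ with $R$ appended as the last marked set.
Apply Lemma~\ref{lem:dp} to $\{B_t\}$ with
\[
w=0,\qquad \cR_t=2^{B_t},\qquad \delta_t(R,\,\cdot\,)=\delta(\view_t(R),\,\cdot\,).
\]
Every set $Z$ of elements is admissible, and $q_t(Z)$ is the state at $t$ of the automaton for $\varphi'$ on the input extended by $Z$.
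Thus $\varphi$ holds if and only if $M_\rho(\emptyset,q)=0$ for some $q\in Q^+$.

We take the table $M_t$ itself as the state of the new automaton at $t$.
Since $|A_t|\le\ell+\binom{\ell}{2}\le\ell^2$, it has at most $2^{\ell^2}|Q|$ entries, each equal to $0$ or $-\infty$.
Listing them lexicographically, according to the order of the vertices and a fixed order of $Q$, turns $M_t$ into a binary word of bounded length.
Recurrence~\eqref{eq:rec} computes this word from the view at $t$ and the words of the children, and the word at the root decides $\varphi$.
This is the required automaton; transitions that never occur are defined arbitrarily.
\end{proof}

\subsection{The metatheorem}

Applying the recurrence once more, now to the vertices of the host graph, proves the main theorem.

\begin{theorem}[Milani\v{c} and Rz\k{a}\.zewski~\cite{MR}]\label{thm:main}
Let $k,r\ge1$ and let $\psi$ be a \cmso{} sentence.
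Suppose we are given an $n$-vertex graph $G$, a tree decomposition $(T,\{X_t\})$ of $G$ with independence number at most $k$, and weights $w\colon V(G)\to\mathbb{Q}$.
In time $f(k,r,\psi)\cdot n^{\Oh(kr)}$, where $f$ is computable, one can find a set $F\subseteq V(G)$ of maximum weight subject to
\[
G[F]\models\psi\qquad\text{and}\qquad\chi(G[F])\le r,
\]
or report that there is no such set.
\end{theorem}

\begin{proof}
Let $\varphi$ be the conjunction of $\psi$ with the sentence saying that the vertices can be covered by $r$ sets, none of which contains both ends of an edge.
We seek a heaviest $F$ with $G[F]\models\varphi$.
Put $\ell=kr$ and
\[
\cR_t=\{R\subseteq X_t:|R|\le\ell\}.
\]
Every $F$ with $G[F]\models\varphi$ is admissible, since each of its $r$ color classes has at most $k$ vertices in $X_t$.

Let $(Q,Q^+,\delta)$ be the automaton of Lemma~\ref{lem:aut} for $\ell$ and $\varphi$.
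For any admissible $F$, the graph $G[F]$ with the tree decomposition $(T,\{F\cap X_t\})$ is an input for this automaton.
Its view at $t$ depends only on $t$ and $R=F\cap X_t$: it is the graph $G[R]$ in which, for each neighbor $s$ of $t$ in $T$, the elements of $G[R\cap X_s]$ are marked.
Denote this view by $\view_t(R)$.

Apply Lemma~\ref{lem:dp} to the decomposition $\{X_t\}$ of $V(G)$, with the given weights and $\delta_t(R,\,\cdot\,)=\delta(\view_t(R),\,\cdot\,)$.
An admissible $F$ has $q_\rho(F)\in Q^+$ if and only if $G[F]\models\varphi$.
So the optimum is $\max_{q\in Q^+}M_\rho(\emptyset,q)$, which is $-\infty$ exactly when there is no solution.

The automaton is computed from $k,r,\psi$ alone.
After tabulating adjacency in $G$ and membership in the bags, we can evaluate $\delta_t$ in time depending only on $k,r,\psi$.
As $T$ has $\Oh(n)$ nodes, Remark~\ref{rem:time} yields an optimal set in further time $f(k,r,\psi)\cdot n^{kr+1}$.
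\end{proof}

\subsection{Generalizations}

The next statement is~\cite[Theorem~4.4]{MR}, and its case $p=0$ is~\cite[Theorem~4.3]{MR}.
Only a chosen part of the subgraph is weighted, and the formula may refer to prescribed sets of vertices.

\begin{theorem}[Milani\v{c} and Rz\k{a}\.zewski~\cite{MR}]\label{thm:ann}
In the setting of Theorem~\ref{thm:main}, let $\psi$ have $p+1$ free vertex-set variables, and let sets $L_1,\dots,L_p\subseteq V(G)$ be given as well.
In time $f(k,r,p,\psi)\cdot n^{\Oh(kr)}$ one can find sets $Y\subseteq F\subseteq V(G)$ that maximize $w(Y)$ subject to
\[
G[F]\models\psi(Y,L_1\cap F,\dots,L_p\cap F)\qquad\text{and}\qquad\chi(G[F])\le r,
\]
or report that there are no such sets.
\end{theorem}

\begin{proof}
Define $\varphi$, $\ell$, and the automaton as before.
Use the ground set $V(G)\times\{0,1\}$ with bags $X_t\times\{0,1\}$, and identify a pair $(F,Y)$ with its subset $(F\times\{0\})\cup(Y\times\{1\})$.
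Give $(v,0)$ weight $0$ and $(v,1)$ weight $w(v)$.
Let $\cR_t$ consist of the pairs $(R,R')$ with $R'\subseteq R\subseteq X_t$ and $|R|\le\ell$.
Every feasible pair is admissible, and every admissible pair has $Y\subseteq F$.

For an admissible pair, the view at $t$ is the previous one with the additional marked sets $R',L_1\cap R,\dots,L_p\cap R$, where $(R,R')=(F\cap X_t,Y\cap X_t)$.
It depends only on $t$ and $(R,R')$, so Lemma~\ref{lem:dp} and Remark~\ref{rem:time} apply as before, now with $c=2\ell$.
\end{proof}

\begin{remark}
The hypotheses on independence number and chromatic number served only to bound $|F\cap X_t|$.
Taking for $\ell$ the Ramsey number $\mathrm{R}(k+1,r+1)$, and letting $\varphi$ forbid cliques of size $r+1$ in place of requiring $r$-colorability, gives the polynomial-time algorithm of Lima et al.~\cite{Lima} for solutions of clique number at most $r$.
\end{remark}

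\end{document}
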